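# Non-closedness of the ∂∂̄-lemma by Cartan's formula and Fourier series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angella and Kasuya proved that the $\partial\bar\partial$-lemma and $E_1$-degeneration of the Frölicher spectral sequence are not closed under holomorphic deformations. We prove this by writing down a solution of $\partial\bar\partial\eta=\alpha$ on the deformed Nakamura threefold. The proof uses only Cartan's formula, Fourier series and Stokes' theorem. We also give a short, independent proof of their two stability theorems for finite-dimensional subcomplexes, and remove a hypothesis from the Dolbeault one.

## 1. Introduction

A compact complex manifold satisfies the *$\partial\bar\partial$-lemma* if every $d$-exact form $\alpha$ with $\partial\alpha=\bar\partial\alpha=0$ is $\partial\bar\partial$-exact. A property is *closed under holomorphic deformations* if, in every holomorphic family of compact complex manifolds over a disc, it holds for the central fibre whenever it holds for all the other fibres.

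The main result of Angella and Kasuya [AK1, Corollary 6.1] is the following.

**Theorem 1.** *There is a holomorphic family of compact complex threefolds over a disc such that*

- *every non-central fibre satisfies the $\partial\bar\partial$-lemma, and its Frölicher spectral sequence degenerates at $E_1$;*
- *the central fibre has neither property.*

*Hence neither property is closed under holomorphic deformations.*

They derive it from two stability theorems [AK1, Theorems 1.1 and 1.2], which are contained in the next statement.

**Theorem 2.** *Let $J_t$ be a smooth family of complex structures on a compact manifold $M$, with $t$ in a ball $B$ about $0$. Let $C_t$ be the span of finitely many forms $\phi_i(t)$ that are smooth on $M\times B$ and, for each $t$, are linearly independent and of pure type for $J_t$.*

*(a) Suppose that each $C_t$ is stable under $\bar\partial_t$. If the map $H_{\bar\partial}(C_t)\to H_{\bar\partial}(M,J_t)$ is an isomorphism for $t=0$, then it is an isomorphism for all small $t$.*

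*(b) Suppose that each $C_t$ is stable under $\partial_t$, $\bar\partial_t$ and the antilinear Hodge star of a $J_t$-Hermitian metric. If the map $H_{BC}(C_t)\to H_{BC}(M,J_t)$ is an isomorphism for $t=0$, then it is an isomorphism for all small $t$.*

Here $H_{BC}=(\ker\partial\cap\ker\bar\partial)/\operatorname{im}\partial\bar\partial$ is Bott–Chern cohomology, and all bidegrees are taken together.

### Previous proofs

Non-closedness of $E_1$-degeneration was first proved by Eastwood and Singer [ES], using twistor spaces.

The proof of Theorem 1 in [AK1] deforms Nakamura's holomorphically parallelizable threefold [N]. It starts from finite-dimensional models for the Dolbeault and Bott–Chern cohomology of solvmanifolds, obtained in earlier papers (see [K1, AK2]). It carries these models to nearby fibres by the stability theorems, tabulates their cohomology, and applies the numerical criterion of Angella and Tomassini [AT]. Further examples appear in [FOU, AOUV].

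The shortest earlier route that I know treats each fibre as a solvmanifold of splitting type. In this way Cattaneo and Tomassini [CT] and Cattaneo [C, §4] obtain criteria for both properties on a class of manifolds that includes those used below. That route avoids Theorem 2, but it rests on Kasuya's computation of Dolbeault cohomology [K1, Corollary 4.2], which uses the spectral sequence of a holomorphic fibre bundle with line bundle coefficients. A further theorem, such as that of [K2], then gives the $\partial\bar\partial$-lemma.

For invariant forms on nilmanifolds, Theorem 2 is due to Console and Fino [CF] in the Dolbeault case and to Angella [A] in the Bott–Chern case. The general proof in [AK1] applies the Kodaira–Spencer theorem on continuity of eigenvalues [KS] to the Dolbeault Laplacian and to a fourth-order Bott–Chern Laplacian.

### What is new

The manifolds are the known ones. The contribution lies in the proofs.

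1. Theorem 1 is proved by an explicit formula for $\eta$, namely (3) below. No cohomology group is computed. The proof uses no finite-dimensional model, elliptic theory, sheaf theory or spectral sequence of a fibration, and it does not use Theorem 2.
2. Theorem 2(a) is proved from the fact that being bounded below is an open condition on operators. The Hodge star hypothesis, condition (4) of [AK1, Theorem 1.1], is not needed.
3. Theorem 2(b) is deduced from (a) by a short diagram chase. Neither continuity of eigenvalues nor a fourth-order operator appears.

Fourier series combined with a Liouville inequality are a classical tool. For their use on other non-Kähler manifolds see [OT, ATo]. The orthogonal splitting in the proof of Theorem 2(b) follows an idea of [CF]. Lemma 7 is known from the structure theory of double complexes [S], and we prove it directly.

## 2. Proof of Theorem 1

### 2.1. The family

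Put $\lambda=3+2\sqrt2$ and $\ell=\log\lambda=1.76\ldots$, so that $\lambda^{-1}=3-2\sqrt2$. The matrix $A=\operatorname{diag}(\lambda,\lambda^{-1})$ maps the lattice
$$\Xi=\{(a+b\sqrt2,\ a-b\sqrt2): a,b\in\mathbb Z[i]\}\subset\mathbb C^2$$
onto itself. For $0\ne\xi\in\Xi$, the product $\xi_1\xi_2=a^2-2b^2$ is a nonzero Gaussian integer, because $\sqrt2\notin\mathbb Q(i)$. Hence
$$|\xi_1|\,|\xi_2|\ge1 .\tag{1}$$

Let $\Lambda=\{(z_1,z_2):\operatorname{Re}(\xi_1z_1+\xi_2z_2)\in\pi\mathbb Z\text{ for all }\xi\in\Xi\}$ be the dual lattice, and let $T=\mathbb C^2/\Lambda$. Then $A$ is an automorphism of the torus $T$, and the characters of $T$ are
$$e_\xi=\exp\bigl(2i\operatorname{Re}(\xi_1z_1+\xi_2z_2)\bigr),\qquad \xi\in\Xi .$$

For $\operatorname{Re}s>0$, let $\Gamma\cong\mathbb Z^2$ act on $Y=\mathbb C\times T$ through the two maps
$$(z_0,z_1,z_2)\mapsto(z_0+2\pi i,\,z_1,\,z_2),\qquad \gamma:(z_0,z_1,z_2)\mapsto(z_0+s,\,\lambda z_1,\,\lambda^{-1}z_2).$$
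The quotient $X_s=Y/\Gamma$ is a $T$-bundle over the elliptic curve $\mathbb C/L_s$, where
$$L_s=2\pi i\,\mathbb Z+s\,\mathbb Z .$$
The action on $\{\operatorname{Re}s>0\}\times Y$ is holomorphic, free and properly discontinuous. So the $X_s$ form a holomorphic family of compact threefolds. We identify forms on $X_s$ with $\Gamma$-invariant forms on $Y$.

**Proposition 3.** *If $2\ell\notin L_s$, then $X_s$ satisfies the $\partial\bar\partial$-lemma and its Frölicher spectral sequence degenerates at $E_1$. If $2\ell\in L_s$, then $X_s$ has neither property.*

Theorem 1 follows by restricting to the disc $|s-\ell|<1/2$. Clearly $2\ell\in L_\ell$. Conversely, suppose that $2\ell=ms+2\pi in$ with $m,n\in\mathbb Z$ and $s$ in this disc. Real parts force $m=2$, and imaginary parts then force $n=0$. So $s=\ell$.

### 2.2. Failure when $2\ell\in L_s$

In this case $e^{ms}=\lambda^2$ for some integer $m\neq0$. The forms
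$$\varphi=e^{-mz_0}\,dz_1\wedge d\bar z_1,\qquad \psi=e^{mz_0}\,d\bar z_0\wedge dz_2\wedge d\bar z_2$$
are therefore $\Gamma$-invariant, and both are $\bar\partial$-closed. The product
$$\partial\varphi\wedge\psi=-m\,dz_0\wedge d\bar z_0\wedge dz_1\wedge d\bar z_1\wedge dz_2\wedge d\bar z_2$$
has nonzero integral over $X_s$. By Stokes' theorem, $\partial\varphi$ is not $\bar\partial$-exact.

Thus the Frölicher differential $d_1[\varphi]=[\partial\varphi]$ is nonzero. Also, $\partial\varphi=d\varphi$ is $d$-exact and is killed by $\partial$ and $\bar\partial$, but it is not $\partial\bar\partial$-exact. So both properties fail.

### 2.3. A formula for primitives

Every form on $Y$ is uniquely a sum $\sum f_\mu\,\mu$, where $\mu$ runs over the ordered wedge monomials in the $dz_j$ and $d\bar z_j$. We call the functions $f_\mu$ its *coefficients*. The operators
$$\partial_j=\frac{\partial}{\partial z_j},\qquad \bar\partial_j=\frac{\partial}{\partial\bar z_j},\qquad D_j=\partial_j\bar\partial_j$$
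act on forms coefficient by coefficient. Let $\iota_j$ and $\bar\iota_j$ denote contraction with $\partial/\partial z_j$ and $\partial/\partial\bar z_j$. Cartan's formula, separated into types, gives
$$\partial\iota_j+\iota_j\partial=\partial_j,\qquad \bar\partial\bar\iota_j+\bar\iota_j\bar\partial=\bar\partial_j,\qquad \bar\partial\iota_j+\iota_j\bar\partial=0.\tag{2}$$

**Lemma 4.** *Let $F$ be a vector space of smooth functions on $Y$, stable under $\Gamma$ and under all coordinate derivatives. Suppose that $D_j:F\to F$ is bijective. Let $\alpha$ be a $\Gamma$-invariant form with coefficients in $F$ and with $\partial\alpha=\bar\partial\alpha=0$. Then $\eta=\bar\iota_j\iota_jD_j^{-1}\alpha$ is $\Gamma$-invariant, and $\partial\bar\partial\eta=\alpha$.*

*Proof.* Put $\beta=D_j^{-1}\alpha$. Since $D_j$ commutes with $\partial$ and $\bar\partial$ and is injective on $F$, we have $\partial\beta=\bar\partial\beta=0$. By (2), $\iota_j\beta$ is $\bar\partial$-closed, and
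$$\partial\bar\partial\,\bar\iota_j\iota_j\beta=\partial\,\bar\partial_j\,\iota_j\beta=\bar\partial_j\,\partial\iota_j\beta=\bar\partial_j\partial_j\beta=\alpha .$$

Each $g\in\Gamma$ multiplies $\partial/\partial z_j$ by a constant $c>0$. Therefore
$$D_j\,g^*=c^2g^*D_j,\qquad \bar\iota_j\iota_j\,g^*=c^2g^*\,\bar\iota_j\iota_j .$$
The two factors cancel in $\bar\iota_j\iota_jD_j^{-1}$, so this operator commutes with $g^*$. ∎

We apply the lemma to two spaces of functions. The first is the space $F_1$ of smooth functions on $Y$ with mean zero on every torus $\{z_0\}\times T$.

For the second, let $V_k$ be the space of smooth functions of $z_0$ alone such that
$$f(z_0+2\pi i)=f(z_0),\qquad f(z_0+s)=\lambda^kf(z_0).$$
When $k=0$, we also require $f$ to have mean zero on $\mathbb C/L_s$. Put $F_0=\bigoplus_{k=-2}^{2}V_k$. Both $F_0$ and $F_1$ are stable under $\Gamma$ and under coordinate derivatives.

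**Lemma 5.** *$D_1$ is bijective on $F_1$.*

*Proof.* The elements of $F_1$ are the series $\sum_{\xi\ne0}f_\xi(z_0)e_\xi$ in which the $f_\xi$ are smooth and each derivative of $f_\xi$, of any order $\ge 0$, decays faster than every power of $|\xi|$, locally uniformly in $z_0$. The operator $D_1$ multiplies $f_\xi$ by $-|\xi_1|^2$. By (1) we have $\xi_1\neq0$ and $|\xi_1|^{-2}\le|\xi|^2$. So division by $-|\xi_1|^2$ preserves the decay. ∎

**Lemma 6.** *If $2\ell\notin L_s$, then $D_0$ is bijective on $F_0$.*

*Proof.* Put $r=\operatorname{Re}s$. The characters of $\mathbb C/L_s$ are $\exp(i\operatorname{Im}(\bar\omega z_0)/r)$ for $\omega\in L_s$. An element of $V_k$ is $\exp(k\ell\operatorname{Re}z_0/r)$ times an $L_s$-periodic function. Hence $V_k$ consists of the series, with rapidly decreasing coefficients, in the functions
$$\chi_{k,\omega}=\exp\frac{(k\ell+\bar\omega)z_0+(k\ell-\omega)\bar z_0}{2r},\qquad \omega\in L_s,\quad (k,\omega)\ne(0,0).$$
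The operator $D_0$ multiplies $\chi_{k,\omega}$ by a number of modulus $|k\ell+\omega|\,|k\ell-\omega|/(4r^2)$. By hypothesis, none of $\pm\ell,\pm2\ell$ lies in the lattice $L_s$. So these numbers are bounded away from zero, and division by them preserves rapid decrease. ∎

### 2.4. Both properties hold when $2\ell\notin L_s$

Let $\alpha$ be a $d$-exact form on $X_s$ with $\partial\alpha=\bar\partial\alpha=0$. Average its coefficients over $T$ to obtain
$$\alpha_0=\sum_\mu f_\mu(z_0)\,\mu,\qquad \alpha_1=\alpha-\alpha_0 .$$
Averaging commutes with $\partial$, $\bar\partial$ and $\Gamma$. So $\alpha_0$ and $\alpha_1$ are $\Gamma$-invariant and are killed by $\partial$ and $\bar\partial$. By construction, $\alpha_1$ has coefficients in $F_1$.

We claim that $\alpha_0$ has coefficients in $F_0$. Each monomial satisfies $\gamma^*\mu=\lambda^{-k}\mu$ for some integer $k$ with $|k|\le2$. Invariance of $\alpha_0$ then says that $f_\mu$ satisfies the two functional equations defining $V_k$.

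It remains to check the mean when $k=0$. In that case the complementary monomial $\mu'$ is also $\Gamma$-invariant, so it is a closed form on $X_s$. Since $\alpha$ is exact, Stokes' theorem gives $\int_{X_s}\alpha\wedge\mu'=0$. This integral is a nonzero constant times the mean of $f_\mu$. The claim follows.

Lemmas 4, 5 and 6 now give, on $X_s$,
$$\boxed{\ \alpha=\partial\bar\partial\bigl(\bar\iota_0\iota_0D_0^{-1}\alpha_0+\bar\iota_1\iota_1D_1^{-1}\alpha_1\bigr).\ }\tag{3}$$
This proves the $\partial\bar\partial$-lemma.

Degeneration follows by the usual argument [DGMS]. Let $u$ be a $\bar\partial$-closed $(p,q)$-form. The $\partial\bar\partial$-lemma applies to $\partial u=du$ and gives $\partial u=\partial\bar\partial v$, with $v$ of type $(p,q-1)$. Then $u-\bar\partial v$ is a $d$-closed representative of the Dolbeault class of $u$. Since every class in $E_1$ has a $d$-closed representative, all the differentials $d_r$ with $r\ge1$ vanish.

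This proves Proposition 3 and Theorem 1. ∎

**Remark.** The central fibre $X_\ell$ is the holomorphically parallelizable Nakamura manifold, with holomorphic coframe $dz_0,\ e^{-z_0}dz_1,\ e^{z_0}dz_2$. The deformation in [AK1, §4, case (1)] replaces $dz_0$ by $dz_0-t\,d\bar z_0$. The coordinate $(z_0-t\bar z_0)/(1+t)$ identifies the deformed manifold with $X_s$ for $s=\ell(1-t)/(1+t)$. So our family is theirs, with a specific choice of lattice.

## 3. Proof of Theorem 2

Let $\mathcal A$ be the space of all smooth complex forms on $M$. Let $L^2$ and $W^1$ be its Sobolev completions of orders $0$ and $1$, with fixed norms $\|\cdot\|$ and $\|\cdot\|_1$. These spaces do not depend on $t$.

We use three textbook facts, each about a single compact Hermitian manifold [GH, Chapter 0, §6].

- **Hodge decomposition.** There is an orthogonal decomposition $\mathcal A=\bar\partial\mathcal A\oplus\ker\bar\partial^*$.
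- **Gårding's inequality and regularity.** There is a constant $K$ such that $\|u\|_1\le K(\|\bar\partial u\|+\|\bar\partial^*u\|+\|u\|)$ for all $u\in W^1$. If $\bar\partial u$ and $\bar\partial^*u$ are smooth, then so is $u$.
- **Rellich's lemma.** The inclusion $W^1\to L^2$ is compact.

### 3.1. Part (a)

By the long exact cohomology sequence, $C_t\subset\mathcal A$ induces an isomorphism in $\bar\partial_t$-cohomology if and only if $H(\mathcal A/C_t,\bar\partial_t)=0$.

Choose any smooth family of $J_t$-Hermitian metrics, for example $g+g(J_t\cdot,J_t\cdot)$ with $g$ a fixed Riemannian metric. Let $\bar\partial_t^*$ be the corresponding adjoint, and let $P_t$ be the orthogonal projection onto $C_t$. Define
$$S_t:W^1\to (L^2)^3,\qquad S_tu=\bigl(P_tu,\ \bar\partial_t^*u,\ (1-P_t)\bar\partial_tu\bigr).$$
This family is continuous in operator norm. Indeed, $\bar\partial_t$ and $\bar\partial_t^*$ are first-order operators whose coefficients are smooth on $M\times B$, and $P_t$ is expressed through the $\phi_i(t)$ and the inverse of their Gram matrix.

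*Step 1: $H(\mathcal A/C_t,\bar\partial_t)\cong\mathcal A\cap\ker S_t$.*

The left side is $Z/N$, where
$$Z=\{u\in\mathcal A:\bar\partial_tu\in C_t\},\qquad N=C_t+\bar\partial_t\mathcal A .$$
By the Hodge decomposition, $N$ is the sum of $\bar\partial_t\mathcal A$ and a finite-dimensional subspace of $\ker\bar\partial_t^*$. Hence $\mathcal A=N\oplus N^\perp$, with the complement taken in $\mathcal A$. Therefore $Z/N\cong Z\cap N^\perp=\mathcal A\cap\ker S_t$.

*Step 2: there is $c>0$ with $\|S_0u\|\ge c\|u\|_1$ for all $u\in W^1$.*

Otherwise there are $u_n$ with $\|u_n\|_1=1$ and $S_0u_n\to0$. By Rellich's lemma and the finite dimension of $C_0$, we may assume that $u_n$ and $P_0\bar\partial_0u_n$ converge in $L^2$. Then $\bar\partial_0u_n$ and $\bar\partial_0^*u_n$ also converge in $L^2$. By Gårding's inequality, $u_n$ converges in $W^1$ to some $u$ with $\|u\|_1=1$ and $S_0u=0$.

Since $\bar\partial_0^*u=0$ and $\bar\partial_0u\in C_0$, the form $u$ is smooth. Step 1 and the hypothesis at $t=0$ give $u=0$, a contradiction.

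*Conclusion.* For small $t$ we have $\|S_t-S_0\|<c$, so $S_t$ is injective. By Step 1, $H(\mathcal A/C_t,\bar\partial_t)=0$. ∎

### 3.2. Part (b)

**Lemma 7.** *Let $(Q,\partial,\bar\partial)$ be a double complex concentrated in bidegrees $p,q\ge0$. Then $H_{BC}(Q)=0$ if and only if $H_\partial(Q)=H_{\bar\partial}(Q)=0$.*

*Proof.* Suppose that $H_{BC}(Q)=0$ and $\bar\partial u=0$. Both differentials kill $\partial u$, so $\partial u=\partial\bar\partial v$ for some $v$. Both then kill $u-\bar\partial v$, so $u-\bar\partial v\in\operatorname{im}\partial\bar\partial$. Hence $u$ is $\bar\partial$-exact. Thus $H_{\bar\partial}(Q)=0$, and by symmetry $H_\partial(Q)=0$.

Conversely, suppose that $H_\partial(Q)=H_{\bar\partial}(Q)=0$, and let $u\in Q^{p,q}$ be killed by both differentials. We show that $u\in\operatorname{im}\partial\bar\partial$ by induction on $p$, the case $p<0$ being trivial. Write $u=\partial v$ with $v\in Q^{p-1,q}$. Both differentials kill $\bar\partial v\in Q^{p-1,q+1}$, so $\bar\partial v=\partial\bar\partial w$ by induction. Then $v+\partial w$ is $\bar\partial$-closed, so it equals $\bar\partial y$ for some $y$. Hence $u=\partial\bar\partial y$. ∎

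Now use the metrics given in (b), and let $Q_t$ be the orthogonal complement of $C_t$ in $\mathcal A$. The space $C_t$ is stable under the adjoints $\partial_t^*=-\bar*\,\partial_t\,\bar*$ and $\bar\partial_t^*=-\bar*\,\bar\partial_t\,\bar*$. Hence
$$\mathcal A=C_t\oplus Q_t$$
is a direct sum of double complexes. For each of $H_{BC}$, $H_\partial$ and $H_{\bar\partial}$, the inclusion of $C_t$ therefore induces an isomorphism exactly when that cohomology of $Q_t$ vanishes.

By hypothesis $H_{BC}(Q_0)=0$, so Lemma 7 gives $H_\partial(Q_0)=H_{\bar\partial}(Q_0)=0$. Apply part (a) to the family $J_t$, and also to the family $-J_t$, whose Dolbeault operator is $\partial_t$. This gives $H_\partial(Q_t)=H_{\bar\partial}(Q_t)=0$ for small $t$. By Lemma 7 again, $H_{BC}(Q_t)=0$. ∎
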